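\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An increasing coupling of the\\ two-sided conformal restriction measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the two-sided chordal restriction measures of all exponents $\alpha\ge 5/8$ can be realized on one probability space as an increasing family of sets. This answers a question asked by Werner in 2003. In particular, the filling of a Brownian excursion contains a chordal SLE$_{8/3}$. The result holds for the restriction measures of every central charge $c\le1$. All the sets are functions of one Gaussian free field, and the main step is to order flow lines that correspond to different boundary data.

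We also show that an increasing coupling of two exponents $\alpha<\beta$ can itself satisfy conformal restriction if and only if $\beta-\alpha\ge5/8$. The SLE$_{8/3}$ can therefore not be extracted from the Brownian excursion by a conformally invariant rule.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous construisons une famille croissante d'ensembles al\'eatoires dont les lois sont les mesures de restriction conforme bilat\`eres d'exposants $\alpha\ge5/8$, ce qui r\'epond \`a une question de Werner. Le r\'esultat s'\'etend \`a toute charge centrale $c\le1$. Nous montrons aussi qu'un couplage croissant de deux exposants $\alpha<\beta$ peut lui-m\^eme v\'erifier la restriction conforme si et seulement si $\beta-\alpha\ge5/8$.
\end{abstract}

\section{Introduction}

\subsection{General goal}

The chordal restriction measures of Lawler, Schramm and Werner \cite{LSW} are laws $\P_\alpha$ on random sets that join two boundary points of a simply connected domain. They are indexed by an exponent $\alpha\ge5/8$. The measure $\P_{5/8}$ is the law of SLE$_{8/3}$, and $\P_1$ is the law of the filling of a Brownian excursion.

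The larger $\alpha$ is, the more likely the random set is to hit any given obstacle attached to the boundary. This suggests that the set grows with $\alpha$. Such a statement is much stronger than a comparison of hitting probabilities, and Werner listed it as an open problem in his lecture notes \cite{W05}: \emph{Can one construct, on one probability space, an increasing family $(K_\alpha)_{\alpha\ge5/8}$ such that each $K_\alpha$ has the law $\P_\alpha$?}

The filled union of two independent samples is again a restriction sample, and the exponents add up. Hence $\P_\beta$ dominates $\P_\alpha$ when $\beta-\alpha\ge5/8$. This argument cannot treat a smaller gap, because there is no sample to add. It does not compare SLE$_{8/3}$ with the Brownian excursion, and to our knowledge no two measures with a gap smaller than $5/8$ were known to be ordered.

In the present paper we prove the following two facts.
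\begin{itemize}
\item The answer to Werner's question is positive. It remains positive for the restriction measures of any central charge $c\le1$.
\item The gap $5/8$ is the exact threshold for the existence of an increasing coupling that is compatible with conformal restriction.
\end{itemize}

\subsection{Background}

We first recall the definitions and the earlier results that are closest to ours.

\medbreak\noindent
{\bf Chordal restriction measures.}
Let $\H$ be the upper half-plane. Let $\Omega$ be the family of closed, connected and unbounded sets $K\subset\overline\H$ such that $K\cap\R=\{0\}$ and $\mathbb C\setminus K$ is connected. Let $\cQ$ be the family of compact sets $A=\overline{A\cap\H}$ such that $0\notin A$ and $\H\setminus A$ is simply connected. We call them \emph{hulls}. We write $\cQ_+$ and $\cQ_-$ for the hulls whose real points are all positive, respectively all negative.

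For $A\in\cQ$, let $\Phi_A$ be the conformal map from $\H\setminus A$ onto $\H$ with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity, and put
\[
u(A)=\Phi_A'(0).
\]
This is the probability that a Brownian excursion from $0$ to $\infty$ in $\H$ avoids $A$, see \cite{V,LSW}. The two-sided restriction measure $\P_\alpha$ is the law on $\Omega$ characterized by
\[
\P_\alpha(K\cap A=\emptyset)=u(A)^\alpha\qquad\text{for all }A\in\cQ .
\]
It exists if and only if $\alpha\ge5/8$, see \cite{LSW}.

\medbreak\noindent
{\bf General central charge.}
For $\kappa\in(0,4]$, put $\alpha_\kappa=(6-\kappa)/(2\kappa)$ and $c=(3\kappa-8)\alpha_\kappa$, so that $c$ ranges over $(-\infty,1]$. Let $\Lambda(K,A)$ be the mass, for the Brownian loop measure of \cite{LW}, of the loops in $\H$ that meet both $K$ and $A$. A law $\P$ on $\Omega$ is a restriction measure with central charge $c$ and exponent $\alpha$ if, for all $A\in\cQ$,
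\begin{equation}\label{eq:restriction}
\mathbf 1_{\{K\cap A=\emptyset\}}\,\P(dK)=u(A)^\alpha\, e^{-\frac c2\Lambda(K,A)}\,\P^{A}(dK),
\end{equation}
where $\P^{A}$ is the image of $\P$ under $\Phi_A^{-1}$. Such measures were constructed for all $\alpha\ge\alpha_\kappa$ by Qian \cite{Q}. Their uniqueness, and the fact that no other exponent is possible, were proved by Cai and Gao \cite{CG} for $c\in(0,1]$, by Cai \cite{Cai} for $c\in[-2,0)$ and by Xie \cite{X} for all $c\le1$. We denote these measures by $\P^c_\alpha$. The case $\kappa=8/3$ gives $\P^0_\alpha=\P_\alpha$.

\medbreak\noindent
{\bf The one-sided case.}
For $\rho>-2$, an SLE$_\kappa(\rho)$ with force point at $0^-$ satisfies \eqref{eq:restriction} for all $A\in\cQ_+$, with the exponent
\begin{equation}\label{eq:alpha}
\alpha(\rho)=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa},
\end{equation}
see \cite{LSW,D05} and \cite[Section 6]{Q}. When $\rho\ge0$, this curve has the law of the right boundary of a sample of $\P^c_{\alpha(\rho)}$.

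For $\kappa=8/3$, the curve is the right boundary of a Poisson point process of Brownian excursions attached to the negative half-line \cite{W05}. Werner and Wu \cite{WW} extended this construction to $\kappa\in(8/3,4]$ by adding a loop-soup. Raising the intensity of the excursions pushes the curve to the right, which settles the one-sided version of the question for these values of $\kappa$. The difficulty in the two-sided case is that both boundaries have to move outwards while keeping the correct joint law.

\medbreak\noindent
{\bf Level lines and flow lines.}
The SLE$_\kappa(\rho)$ curves can be read off from the Gaussian free field (GFF). They are its level lines when $\kappa=4$, see \cite{SS,WaWu}, and its flow lines when $\kappa<4$, see \cite{D09b,MS}. We will say flow line in both cases. Miller and Sheffield \cite{MS} proved that adding a positive \emph{constant} to the field moves the flow line to the left. For $\kappa=4$, Powell and Wu \cite{PW} proved that level lines are monotone functions of general boundary data, see also \cite{LuWu}. We will need a statement of the latter kind for $\kappa<4$.

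\subsection{Main results}

\begin{theorem}\label{thm:main}
There exists a random family $(K_\alpha)_{\alpha\ge5/8}$ of closed sets such that each $K_\alpha$ has the law $\P_\alpha$ and such that, almost surely,
\[
K_\alpha\subset K_\beta\qquad\text{for all }\alpha\le\beta .
\]
For every $c\le1$, the same holds for the measures $\P^c_\alpha$, $\alpha\ge\alpha_\kappa$.
\end{theorem}

Taking $\alpha=5/8$ and $\beta=1$, we can couple a chordal SLE$_{8/3}$ with a Brownian excursion so that the curve stays in the filling of the excursion. The same is then true of SLE$_\kappa$ for each $\kappa\in[2,8/3]$, because $\alpha_\kappa\le1$ and a sample of $\P_{\alpha_\kappa}$ is constructed in \cite{LSW} by enlarging an SLE$_\kappa$. We do not know whether the SLE$_{8/3}$ can be placed in the Brownian trace itself.

The coupling is explicit. Let $h_0$ be a zero-boundary GFF in $\H$ and let $\lambda=\pi/\sqrt\kappa$. For $a,b\ge0$, let $\eta_{a,b}$ be the flow line from $0$ to $\infty$ of
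\begin{equation}\label{eq:hab}
h_{a,b}(z)=h_0(z)-\lambda(1+a)\,\frac{\arg z}{\pi}+\lambda(1+b)\Big(1-\frac{\arg z}{\pi}\Big).
\end{equation}
The set $K_{\alpha(\rho)}$ will be the region between $\eta_{0,\rho}$ and $\eta_{\rho,0}$. For fixed $\rho$, the two fields differ by a constant, and this identifies the law of the region. When $\rho$ varies, each field changes by a non-constant function of constant sign. The following proposition says that the curves then move in the required directions.

\begin{proposition}\label{prop:comparison}
Let $\kappa\in(0,4]$. If $0\le\tilde a\le a$ and $0\le b\le\tilde b$, then $\eta_{\tilde a,\tilde b}$ almost surely lies to the left of $\eta_{a,b}$.
\end{proposition}

For $\kappa=4$ this is contained in \cite{PW}. As in the works of Dub\'edat \cite{D09a,D09b} and of Miller and Sheffield \cite{MS}, we compare two flow lines by running a dual SLE$_{16/\kappa}$ from their common target. As in \cite{SS,MS,PW}, we read the drift of a driving function from the conditional mean of the field. In our setting the dual curve sees random, non-constant boundary data, and we show that a one-sided bound on these data suffices to control it.

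Our coupling depends on the ambient domain through the function $\arg z$. The second theorem shows that some dependence of this kind is unavoidable.

\begin{definition}
A random pair $(K,K')$ of elements of $\Omega$ with $K\subset K'$ satisfies \emph{joint restriction} if, for all $A\in\cQ$, the conditional law of $(\Phi_A(K),\Phi_A(K'))$ given $\{K'\cap A=\emptyset\}$ is the law of $(K,K')$.
\end{definition}

\begin{theorem}\label{thm:joint}
Let $5/8\le\alpha<\beta$. There exists a pair $K\subset K'$ with marginal laws $\P_\alpha$ and $\P_\beta$ that satisfies joint restriction if and only if $\beta-\alpha\ge5/8$.
\end{theorem}

Suppose that some rule, possibly randomized, selects a curve in the filling of a Brownian excursion and commutes with the maps $\Phi_A$. The curve and the filling then satisfy joint restriction. Since $1-5/8<5/8$, the curve cannot be a chordal SLE$_{8/3}$.

Section \ref{sec:notations} fixes the notation and states the results that we quote. Section \ref{sec:single} identifies the law of the region between $\eta_{0,\rho}$ and $\eta_{\rho,0}$. Proposition \ref{prop:comparison} and Theorem \ref{thm:main} are proved in Section \ref{sec:comparison}. Section \ref{sec:joint} proves Theorem \ref{thm:joint} and does not use the GFF.

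\section{Notations}\label{sec:notations}

{\bf Constants.}
We fix $\kappa\in(0,4]$ and put $\kappa'=16/\kappa$. For $\nu\in\{\kappa,\kappa'\}$, let $\lambda_\nu=\pi/\sqrt\nu$ and $\chi_\nu=2/\sqrt\nu-\sqrt\nu/2$. We write $\lambda=\lambda_\kappa$, $\lambda'=\lambda_{\kappa'}$ and $\chi=\chi_\kappa=-\chi_{\kappa'}$. Then
\begin{equation}\label{eq:constants}
\lambda=\frac{\kappa'}4\lambda',\qquad \frac{\pi\chi}2=\lambda-\lambda',\qquad \lambda+\frac{\pi\chi}2=\lambda'\Big(\frac{\kappa'}2-1\Big).
\end{equation}
We also write $\R_+=(0,\infty)$, $\R_-=(-\infty,0)$ and $\psi(z)=-1/z$.

\smallskip\noindent
{\bf Left and right.}
Let $\eta$ be a simple curve from $0$ to $\infty$ that meets $\R$ only at $0$. We denote by $D_\pm(\eta)$ the component of $\H\setminus\eta$ adjacent to $\R_\pm$. Another such curve $\xi$ \emph{lies to the left of} $\eta$ if $\xi\cap D_+(\eta)=\emptyset$. The curves are allowed to touch. This implies $D_+(\eta)\subset D_+(\xi)$ and $D_-(\xi)\subset D_-(\eta)$.

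\smallskip\noindent
{\bf Loewner chains.}
Our chains are generated by curves that start at $0$ and do not return to $\R$. We denote by $J_t$ the closed Loewner hull, by $g_t$ the map from $\H\setminus J_t$ onto $\H$ with $g_t(z)=z+o(1)$ at infinity, and by $W_t$ the driving function. We put $V_t^\pm=g_t(0^\pm)$. If $J_t$ has half-plane capacity $2s(t)$, Loewner's equation reads $dg_t(z)=2\,ds/(g_t(z)-W_t)$.

\smallskip\noindent
{\bf Fields and boundary data.}
The covariance of the zero-boundary GFF is the Green's function, normalized to behave like $-\log|z-w|$ on the diagonal. For a bounded function $q$ on $\R$, let $\cP[q]$ be its Poisson extension to $\H$. A GFF with boundary data $q$ is the sum of $\cP[q]$ and a zero-boundary GFF. Given $\nu$, $q$ and a Loewner chain, we define
\begin{equation}\label{eq:mt}
q_t=\begin{cases}-\lambda_\nu&\text{on }(V_t^-,W_t),\\ \lambda_\nu&\text{on }(W_t,V^+_t),\\ q\circ g_t^{-1}&\text{on }\R\setminus[V_t^-,V_t^+],\end{cases}
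\qquad\qquad m_t=\cP[q_t]\circ g_t-\chi_\nu\arg g_t',
\end{equation}
where $\arg g_t'$ vanishes at infinity.

\smallskip\noindent
{\bf The curves of a field.}
We use the following three results. For $\kappa<4$, (F1) is in \cite[Theorems 1.1--1.3 and Section 7]{MS}, (F2) is \cite[Proposition 7.4]{MS} and (F3) is part of \cite[Theorem 1.4]{MS}. For $\kappa=4$ they are proved in \cite{SS,WaWu}, and (F3) is then the reversibility of level lines.

\begin{itemize}
\item[(F1)] Let $\nu\in\{\kappa,\kappa'\}$ and $\rho_\pm\ge\nu/2-2$. Let $h$ be a GFF with boundary data $q=\pm\lambda_\nu(1+\rho_\pm)$ on $\R_\pm$. There is an SLE$_\nu(\rho_-;\rho_+)$ with force points $0^\pm$, which is a measurable function of $h$, with the following property. For each stopping time $\tau$ of the curve, given the curve up to $\tau$ and on $\{\tau<\infty\}$, the field $h-m_\tau$ is a zero-boundary GFF in $\H\setminus J_\tau$, and $J_\tau$ is a local set of $h$. The curve is continuous, tends to $\infty$ and does not return to $\R$. It is simple if $\nu\le4$. One has $V_t^-<W_t<V_t^+$ for $t>0$, and $W$ is the sum of $\sqrt\nu$ times a Brownian motion and a continuous process of finite variation.
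\end{itemize}
We call this curve the \emph{$\nu$-curve} of $h$. The flow line $\eta_{a,b}$ is the $\kappa$-curve of $h_{a,b}$. A local set that is a function of the field is determined by the field in its neighborhood, by the characterization of local sets in \cite[Lemma 3.9]{SS}. Thus, if $O$ is relatively open in $\overline\H$, the event $\{J_\tau\subset O\}$, and the stopped curve on this event, are almost surely determined by the restriction of $h$ to $O\cap\H$. We refer to this as \emph{locality}.
\begin{itemize}
\item[(F2)] Let $\rho>0$, so that $h_{0,\rho}=h_{\rho,0}+\lambda\rho$. Then $\eta_{0,\rho}$ lies to the left of $\eta_{\rho,0}$. Given $\eta_{\rho,0}$, the curve $\eta_{0,\rho}$ is an SLE$_\kappa(0;\rho-2)$ from $0$ to $\infty$ in $D_-(\eta_{\rho,0})$. Given $\eta_{0,\rho}$, the curve $\eta_{\rho,0}$ is an SLE$_\kappa(\rho-2;0)$ from $0$ to $\infty$ in $D_+(\eta_{0,\rho})$.
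\item[(F3)] For a field $h$ in $\H$, put
\[
h^*(z)=-h(\psi(z))-2\chi\arg z+\pi\chi/2 .
\]
By \eqref{eq:constants}, the field $h_{a,b}^*$ is as in (F1) with $\nu=\kappa'$ and
\[
\rho_-=\kappa'-4+\kappa'b/4,\qquad \rho_+=\kappa'/2-2+\kappa'a/4 .
\]
The image $\eta'$ of its $\kappa'$-curve under $\psi$ runs from $\infty$ to $0$. It is the counterflow line of $h_{a,b}+\pi\chi/2$, and its boundary on the side of $\R_+$ is $\eta_{a,b}$. In particular, $\eta'$ almost surely avoids $D_+(\eta_{a,b})$.
\end{itemize}

\smallskip\noindent
{\bf A boundary exponent.}
We also use the following case of \cite[Theorem 1.8]{MW}. Let $\eta$ be an SLE$_{8/3}(\rho)$ with $\rho>-2$ and force point $0^-$. Let $A_\eps$ be the closed half-disk of radius $\eps$ centered at $-1$. Then, as $\eps\to0$,
\begin{equation}\label{eq:MW}
\P(\eta\cap A_\eps\ne\emptyset)=\eps^{\frac38(\rho+2)(\rho+\frac83)+o(1)} .
\end{equation}

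\section{The case of a single exponent}\label{sec:single}

We start by checking that the construction has the right marginal laws. For $\rho\ge0$, let
\[
R_\rho=\big(\H\cup\{0\}\big)\setminus\big(D_-(\eta_{0,\rho})\cup D_+(\eta_{\rho,0})\big)
\]
be the closed region between the two curves. It belongs to $\Omega$ by (F2), and $R_0=\eta_{0,0}$. The description of a two-sided sample by one of its boundaries and the conditional law of the other is known, see \cite{W04,Wu,Q}. We recall the short argument.

\begin{lemma}\label{lem:marginal}
The set $R_\rho$ has the law $\P^c_{\alpha(\rho)}$.
\end{lemma}

\begin{proof}
Write $K=R_\rho$ and $\eta=\eta_{\rho,0}$. First let $A\in\cQ_+$. Every component of $A$ meets $\R_+$, so $K$ avoids $A$ if and only if $\eta$ does. In that case a loop that meets both $K$ and $A$ must meet $\eta$, so that $\Lambda(K,A)=\Lambda(\eta,A)$. Moreover, $\Phi_A$ maps $D_-(\eta)$ conformally onto $D_-(\Phi_A(\eta))$ and fixes $0$ and $\infty$. By (F2), it carries the conditional law of the left boundary in the first domain to the corresponding law in the second. Since $\eta$ satisfies \eqref{eq:restriction} with exponent $\alpha(\rho)$, so does $K$. Exchanging the roles of the two curves gives \eqref{eq:restriction} for $A\in\cQ_-$.

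A general hull is a disjoint union $A=A_+\cup A_-$ with $A_\pm\in\cQ_\pm$. Put $B=\Phi_{A_+}(A_-)\in\cQ_-$. Then $\Phi_A=\Phi_B\circ\Phi_{A_+}$ and $u(A)=u(A_+)u(B)$. By conformal invariance of the loop measure,
\[
\Lambda(K,A)=\Lambda(K,A_+)+\Lambda(\Phi_{A_+}(K),B)
\]
when $K$ avoids $A$. Applying \eqref{eq:restriction} to $A_+$ and then to $B$ proves it for $A$.
\end{proof}

\section{The comparison of two flow lines}\label{sec:comparison}

In this section we prove Proposition \ref{prop:comparison} and then deduce Theorem \ref{thm:main}. We fix $0\le\tilde a\le a$ and $0\le b\le\tilde b$, and we write
\[
h=h_{a,b},\qquad \eta=\eta_{a,b},\qquad \xi=\eta_{\tilde a,\tilde b},\qquad f=h_{\tilde a,\tilde b}-h_{a,b}.
\]
The function $f$ is deterministic, bounded, harmonic and nonnegative.

We first draw $\xi$ up to a stopping time, and then run the counterflow line $\eta'$ of (F3) from $\infty$. We show that $\eta'$ cannot first reach the drawn part of $\xi$ on its left side. On the other hand, if $\xi$ entered $D_+(\eta)$, then for a suitable stopping time the left side would be the only place that $\eta'$ could reach.

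\subsection{Exploration from both ends}

Let $\tau>0$ be a stopping time of $\xi$ and let $\cA$ be the $\sigma$-field generated by $\xi$ up to $\tau$. We work on $\{\tau<\infty\}$. Let $F$ be the conformal map from $\H\setminus\xi[0,\tau]$ onto $\H$ with $F(\xi(\tau))=0$ and $F(z)\sim z$ at infinity.

We apply $\psi$ so that the counterflow line starts at $0$. Let $\gamma^0=\psi(\eta')$ be the $\kappa'$-curve of $h^*$, parametrized by capacity. We add a superscript $0$ to the objects attached to it. For instance, $q^0$ is the boundary data of $h^*$. The set $S=\psi(\xi(0,\tau])$ is a slit in $\H$ that comes from $\infty$ and ends at the tip $\psi(\xi(\tau))$. The map
\[
\Theta=\psi\circ F\circ\psi
\]
is conformal from $\H\setminus S$ onto $\H$. It fixes $0$, sends the tip to $\infty$, and is bounded outside any neighborhood of the tip. It extends analytically across $\R$, where it is increasing. We use the branch of $\arg\Theta'$ that vanishes on $\R$, and we define a field $k$ in $\H$ by
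\begin{equation}\label{eq:k}
h^*=k\circ\Theta+\chi\arg\Theta'\qquad\text{in }\H\setminus S .
\end{equation}

\begin{lemma}\label{lem:data}
Given $\cA$, the field $k$ is a GFF whose boundary data $q$ is bounded and has finitely many discontinuities. Moreover $q\circ\Theta=q^0$ on $\R\setminus\{0\}$, and
\begin{equation}\label{eq:bound}
q\ge\lambda'(\kappa'/2-1)\qquad\text{on }\R_+ .
\end{equation}
\end{lemma}

\begin{proof}
Define $h_1$ by $h_1\circ F=h+\chi\arg F'$. We apply (F1) to $h+f$ and $\xi$. Given $\cA$, the field $h_1+f\circ F^{-1}$ is a GFF with the boundary values
\[
-\lambda(1+\tilde a),\quad-\lambda,\quad\lambda,\quad\lambda(1+\tilde b)
\]
on the four intervals delimited by $F(0^-)<0<F(0^+)$. The harmonic function $f\circ F^{-1}$ is bounded and nonnegative, and it is continuous up to $\R\setminus\{F(0^\pm)\}$. Hence $h_1$ is a GFF with bounded boundary data, and these data are at most $-\lambda$ on $\R_-$. They equal $-\lambda(1+a)$ on $F(\R_-)$ and $\lambda(1+b)$ on $F(\R_+)$.

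Since $\Theta'(z)=F'(\psi(z))\,\Theta(z)^2/z^2$, we have
\[
\arg\Theta'(z)=\arg F'(\psi(z))+2\arg\Theta(z)-2\arg z .
\]
Substituting this in \eqref{eq:k} gives $k=h_1^*$. The statements about $q$ follow. In particular $q\ge\lambda+\pi\chi/2$ on $\R_+$, which is \eqref{eq:bound} by \eqref{eq:constants}.
\end{proof}

This is the only place where the sign of $f$ is used. Now let
\[
\sigma=\inf\{t:\gamma^0(t)\in S\}\in(0,\infty],\qquad \gamma(t)=\Theta(\gamma^0(t))\quad\text{for }t<\sigma .
\]
For $t<\sigma$, the hull $J^0_t$ is disjoint from $S$, because $S$ is connected and unbounded. The curve $\gamma$ generates a Loewner chain with hulls $J_t=\Theta(J_t^0)$. We denote its data by $g_t,W_t,V_t^\pm,s(t)$. We recall the deterministic rules for the image of a Loewner chain, see \cite[Section 4.6]{L}. The map $\Theta_t=g_t\circ\Theta\circ(g_t^0)^{-1}$ extends analytically across $\R$ and is increasing there. The function $(t,x)\mapsto\Theta_t(x)$ is $C^1$ on $[0,\sigma)\times\R$, and
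\begin{equation}\label{eq:image}
W_t=\Theta_t(W_t^0),\qquad V_t^\pm=\Theta_t(V_t^{0,\pm}),\qquad ds=\Theta_t'(W^0_t)^2\,dt .
\end{equation}
Let $q_t$ and $m_t$ be defined by \eqref{eq:mt} from this chain, with $\nu=\kappa'$ and with the function $q$ of Lemma \ref{lem:data}.

The next lemma is an instance of the rule for the union of two disjoint local sets \cite{SS,MS}. We include a proof since our two curves come from different fields.

\begin{lemma}\label{lem:mean}
Fix $t>0$. Almost surely on $\{t<\sigma\}$, the conditional mean of $k$ given $\cA$ and $\gamma^0[0,t]$ is equal to $m_t$ in $\H\setminus J_t$.
\end{lemma}

\begin{proof}
Let $X_1$ and $X_2$ be the stopped curves $\xi[0,\tau]$ and $\gamma^0[0,t]$. Put $S_1=S\cup\{\infty\}$, $S_2=J_t^0$ and $D_i=\H\setminus S_i$. Closures and boundaries are taken in the Riemann sphere. On $\{t<\sigma\}$, the compact sets $S_1$ and $S_2$ are disjoint. The conditional mean $\mu_i$ of $h^*$ in $D_i$ given $X_i$ is
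\[
\mu_1=\cP[q]\circ\Theta+\chi\arg\Theta',\qquad \mu_2=m_t^0 .
\]
Let $\mu$ be the conditional mean of $h^*$ in $D=D_1\cap D_2$ given $(X_1,X_2)$.

\smallskip\noindent
\emph{Step 1. For $\{i,j\}=\{1,2\}$, the function $\mu-\mu_i$ is harmonic in $D$ and tends to $0$ at every point of $\partial D_i\setminus S_j$.}

Let $O$ be a finite union of sets from a countable basis of the topology of the sphere. We work on the event that $S_j\subset O$ and $S_i\cap\overline O=\emptyset$. Given $X_i$, the field $h^*-\mu_i$ is a zero-boundary GFF in $D_i$. Condition also on its restriction to $O\cap\H$. By the Markov property, its conditional mean in $D_i\setminus\overline O$ is a harmonic function $v$ with zero boundary values on $\partial D_i\setminus\overline O$. By locality, this conditioning determines the event on which we work, and determines $X_j$ on that event. Therefore
\[
\mu-\mu_i=\E[v\mid X_1,X_2]\qquad\text{in }D_i\setminus\overline O .
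\]
Map $D_i$ conformally onto the unit disk. Given $X_i$, the function $v$ extends by reflection to a Gaussian harmonic function across the arcs that correspond to $\partial D_i\setminus\overline O$. Its supremum over any compact set is integrable. Hence its conditional expectation is also harmonic across these arcs and vanishes on them. Letting $O$ shrink to $S_j$ proves the claim.

\smallskip\noindent
\emph{Step 2. Identification.}
Put $\hat\mu=m_t\circ\Theta+\chi\arg\Theta'$. By \eqref{eq:k}, we have to show that $\mu=\hat\mu$.

Away from $J_t$, the harmonic function $m_t-\cP[q]$ is bounded and has zero boundary values except possibly at finitely many points. It thus tends to $0$ at every point of $(\R\cup\{\infty\})\setminus\{0\}$. Hence $\hat\mu-\mu_1=(m_t-\cP[q])\circ\Theta$ tends to $0$ at every point of $S_1$.

Next, the identity $g_t\circ\Theta=\Theta_t\circ g^0_t$ gives
\[
\hat\mu-\mu_2=\big(\cP[q_t]\circ\Theta_t-\cP[q^0_t]+\chi\arg\Theta_t'\big)\circ g_t^0 ,
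\]
where $\arg\Theta_t'$ vanishes on $\R$. By \eqref{eq:image} and Lemma \ref{lem:data}, we have $q_t\circ\Theta_t=q_t^0$. The function in parentheses therefore tends to $0$ on $\R$. Hence $\hat\mu-\mu_2$ tends to $0$ at every point of $\partial D\setminus S_1$.

Together with Step 1, this shows that the harmonic function $\mu-\hat\mu$ tends to $0$ at every point of $\partial D$. It vanishes by the maximum principle.
\end{proof}

\subsection{The driving function of the counterflow line}

We now condition on $\cA$, so that $\Theta$ and $q$ are fixed. We use the usual augmentation of the filtration generated by $\gamma^0$. Put
\[
r(x)=q(x)/\lambda'-\operatorname{sgn}(x).
\]
By Lemma \ref{lem:data}, $r$ is bounded and $r\ge\kappa'/2-2$ on $\R_+$.

\begin{lemma}\label{lem:martingale}
The process
\[
M_t=W_t+\frac12\int_\R r(x)\,\big(1-g_t'(x)\big)\,dx
\]
is a continuous local martingale on $[0,\sigma)$, and $\langle M\rangle_t=\kappa' s(t)$.
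\end{lemma}

\begin{proof}
For real $x\neq0$, the quantity $1-g_t'(x)$ is nonnegative, continuous and nondecreasing in $t$. Moreover
\begin{equation}\label{eq:V}
\int_{\R_+}(1-g_t')=V_t^+,\qquad \int_{\R_-}(1-g_t')=-V_t^- .
\end{equation}
So $M-W$ is continuous and has finite variation on compact subintervals of $[0,\sigma)$.

Let $\sigma_n$ be the minimum of $n$ and of the first time at which $\gamma^0$ is within distance $1/n$ of $S$. These stopping times increase to $\sigma$, strictly for large $n$. The hull $J_{\sigma_{n+1}}$ is contained in a disk centered at $0$ whose radius $N$ depends only on $\cA$ and $n$.

Let $y\ge2N$. Let $\varphi$ be a test function of integral one, radially symmetric about $iy$ and supported in the disk of radius $N/2$ about $iy$. By Lemma \ref{lem:mean}, for each fixed $t$, the conditional expectation of $(k,\varphi)$ given $\gamma^0[0,t]$ equals $m_t(iy)$ on $\{t<\sigma_{n+1}\}$. Since $m_t(iy)$ is continuous in $t$, the right-continuous version of this martingale equals $m_t(iy)$ for all $t<\sigma_{n+1}$. By optional stopping, $m_{t\wedge\sigma_n}(iy)$ is a martingale.

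For $t\le\sigma_n$, the function $m_t-m_0$ extends by reflection to a harmonic function on $\{|z|>N\}$ that vanishes at $\infty$. It is bounded on $\{|z|\ge2N\}$ by a constant, since $q$ is bounded and since $\arg g_t'$ is bounded there by Koebe's distortion theorem. Hence $y\,(m_t-m_0)(iy)$ is bounded, uniformly in $y\ge2N$ and $t\le\sigma_n$. Its limit as $y\to\infty$, stopped at $\sigma_n$, is therefore a martingale.

We compute this limit. We have $g_t(iy)=iy+O(1/y)$, $\arg g_t'(iy)=O(y^{-2})$, and $\nabla\cP[q_t]=O(1/y)$ near $iy$. Therefore
\[
\pi y\,(m_t-m_0)(iy)=\int_\R\big(q_t(x)-q(x)\big)\frac{y^2}{x^2+y^2}\,dx+O(1/y).
\]
In the integral of $q_t$ outside $[V_t^-,V_t^+]$, we change variables by $g_t$. Since $g_t(x)^2-x^2$ is bounded, replacing $y^2/(g_t(x)^2+y^2)$ by $y^2/(x^2+y^2)$ then makes an error $O(1/y)$. Using \eqref{eq:V}, we obtain
\[
\lim_{y\to\infty}\pi y\,(m_t-m_0)(iy)=\lambda'(V_t^++V_t^--2W_t)-\int_\R q\,(1-g_t')=-2\lambda' M_t .
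\]
So $M$ is a local martingale on $[0,\sigma)$.

By (F1), almost surely, the sums of the squared increments of $W^0$ along the dyadic partitions of $[0,t]$ converge to $\kappa't$ for all $t$. This remains true after conditioning on $\cA$. By \eqref{eq:image} and the $C^1$ regularity of $\Theta_t(x)$, the corresponding sums for $W$ converge to $\kappa's(t)$ when $t<\sigma$. Since $M-W$ has finite variation, $\langle M\rangle_t=\kappa's(t)$.
\end{proof}

The lower bound on $r$ says that, when $V^+-W$ is small, it is pushed away from $0$ at least as strongly as a Bessel process of dimension two, up to a bounded drift. This gives the following non-hitting statement.

\begin{lemma}\label{lem:nohit}
Almost surely, if $\gamma[0,\sigma)$ is bounded, then its closure does not meet $\R_+$.
\end{lemma}

\begin{proof}
Put $X=V^+-W$ and $Y=W-V^-$. By (F1) and \eqref{eq:image}, both are positive on $(0,\sigma)$. Their sum is nondecreasing. On $(0,\sigma)$, Loewner's equation gives
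\[
dV^+_t=\frac{2\,ds}{X_t},\qquad dg_t'(x)=-\frac{2g_t'(x)\,ds}{(g_t(x)-W_t)^2}.
\]
Lemma \ref{lem:martingale} therefore yields
\[
dX_t=-dM_t+\Delta_t\,ds,\qquad \Delta_t=\frac2{X_t}+\int_\R\frac{r(x)\,g_t'(x)}{(g_t(x)-W_t)^2}\,dx .
\]
The integral of $g_t'/(g_t-W_t)^2$ is $1/X_t$ over $\R_+$ and $1/Y_t$ over $\R_-$. With $C=\sup|r|$, we get
\begin{equation}\label{eq:drift}
\Delta_t\ge\frac{\kappa'}{2X_t}-\frac C{Y_t}.
\end{equation}

Fix positive rationals $t_0$ and $\eps$, and work on the event that $t_0<\sigma$ and $X_{t_0}+Y_{t_0}\ge2\eps$. After $t_0$, the inequality $X_t\le\eps$ implies $Y_t\ge\eps$. Let $L=2C/(\kappa'\eps)$. Choose a nondecreasing $C^2$ function $G$ on $(0,\infty)$ that is constant on $[\eps,\infty)$ and equals $\log x+Lx$ near $0$. The function
\[
G'(x)\Big(\frac{\kappa'}{2x}-\frac C\eps\Big)+\frac{\kappa'}2G''(x)
\]
equals $-LC/\eps$ near $0$ and vanishes on $[\eps,\infty)$. It is thus bounded below by some constant $-C'\le0$. By It\^o's formula and \eqref{eq:drift}, $G(X_t)+C's(t)$ is a local submartingale on $[t_0,\sigma)$. When stopped at the time where $s$ reaches a given integer, it is bounded above, and hence converges to a finite limit. Since $G(0^+)=-\infty$, we conclude that almost surely
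\[
s(\sigma^-)<\infty\quad\Longrightarrow\quad\inf_{t_0\le t<\sigma}X_t>0 .
\]

Now suppose that $\gamma[0,\sigma)$ is bounded, so that $s(\sigma^-)<\infty$. Some choice of $(t_0,\eps)$ applies. For $x>0$, we have $g_t(x)-W_t\ge X_t$, so that $g_t(x)-W_t$ is bounded away from $0$ on $[t_0,\sigma)$. By Gronwall's lemma applied to Loewner's equation over a finite capacity interval, the same holds for $|g_t(z)-W_t|$ for all $z$ in a neighborhood of $x$. This neighborhood meets none of the hulls $J_t$, and so $x$ is not in the closure of $\gamma[0,\sigma)$.
\end{proof}

\subsection{The order of the two curves}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Consider the simple polygonal paths $\ell$ with rational vertices that start at a point of $\R_+$ and otherwise stay in $\H$. For each of them, let $\tau_\ell$ be the hitting time of $\ell$ by $\xi$. There are countably many such paths. Hence Lemma \ref{lem:nohit} holds almost surely for all the finite $\tau_\ell$ at once.

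Suppose that $\xi$ meets $D_+(\eta)$. This set is open and connected, and it then contains a non-trivial arc of $\xi$. So one of our paths $\ell$ meets $\xi$ and stays in $D_+(\eta)$, except for its starting point $x_0$. Take $\tau=\tau_\ell$. By (F3), the counterflow line $\eta'$ avoids $\ell$. In particular, it stays at positive distance from the tip $\xi(\tau)$, and so $\gamma[0,\sigma)$ is bounded.

The part of $\ell$ between $x_0$ and $\xi(\tau)$ meets $\xi[0,\tau]$ only at the tip. Its image under $F$ is a crosscut of $\H$ from $F(x_0)$ to $0$, where $F(x_0)>F(0^+)>0$. Before time $\sigma$, the curve $F(\eta')$ comes from $\infty$ and avoids this crosscut. It therefore has no accumulation point in $(0,F(x_0))$.

As $t\uparrow\sigma$, the point $\eta'(t)$ converges to a point of $\xi[0,\tau]$ other than the tip. This point is $0$ if $\sigma=\infty$. Since $F^{-1}$ is continuous on $\overline\H$, the accumulation points of $F(\eta'(t))$ as $t\uparrow\sigma$ lie in $[F(0^-),F(0^+)]\setminus\{0\}$. By the previous paragraph, they lie in $[F(0^-),0)$. Hence $\gamma=\psi(F(\eta'))$ has an accumulation point in $\R_+$. This contradicts Lemma \ref{lem:nohit}.
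\end{proof}

\subsection{The increasing family}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le\rho\le\tilde\rho$. By Proposition \ref{prop:comparison}, almost surely, $\eta_{0,\tilde\rho}$ lies to the left of $\eta_{0,\rho}$, and $\eta_{\rho,0}$ lies to the left of $\eta_{\tilde\rho,0}$. Thus
\[
D_-(\eta_{0,\tilde\rho})\subset D_-(\eta_{0,\rho}),\qquad D_+(\eta_{\tilde\rho,0})\subset D_+(\eta_{\rho,0}),
\]
and hence $R_\rho\subset R_{\tilde\rho}$ almost surely.

It remains to choose a version for which all the inclusions hold simultaneously. For each closed disk $B$ with rational center and radius, the function $\rho\mapsto\P(R_\rho\cap B=\emptyset)$ is monotone. Let $T$ be a countable dense subset of $[0,\infty)$ that contains $0$ and all the discontinuity points of these functions. The map \eqref{eq:alpha} is an increasing bijection from $[0,\infty)$ onto $[\alpha_\kappa,\infty)$, and we put
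\[
K_{\alpha(\rho)}=\bigcap_{\tilde\rho\in T,\ \tilde\rho\ge\rho}R_{\tilde\rho}.
\]
This family is increasing by construction. For fixed $\rho$, we have $R_\rho\subset K_{\alpha(\rho)}$ almost surely, with equality if $\rho\in T$. If $\rho\notin T$, then by compactness, for each rational disk $B$,
\[
\P(K_{\alpha(\rho)}\cap B=\emptyset)=\lim_{\tilde\rho\downarrow\rho,\ \tilde\rho\in T}\P(R_{\tilde\rho}\cap B=\emptyset)=\P(R_\rho\cap B=\emptyset).
\]
The two closed sets thus almost surely miss the same rational disks, and so they are equal. By Lemma \ref{lem:marginal}, $K_\alpha$ has the law $\P_\alpha^c$. The first assertion of the theorem is the case $\kappa=8/3$.
\end{proof}

\section{Couplings that satisfy restriction}\label{sec:joint}

In this section $\kappa=8/3$, and we prove Theorem \ref{thm:joint}. We write $\delta=\beta-\alpha$. We first show that joint restriction forces $u^\delta$ to satisfy some of the inequalities that it would satisfy if $\P_\delta$ existed. These concern only obstacles that leave a passage from $0$ to $\infty$, so the non-existence of $\P_\delta$ does not by itself contradict them. We then show that they nevertheless fail when $\delta<5/8$.

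If finitely many hulls are contained in a common hull, then filling in the bounded components of the complement of their union in $\H$ gives a hull. This does not change any of the avoidance events below, and we identify the union with its filling.

\begin{lemma}\label{lem:positivity}
Suppose that $K\subset K'$ have laws $\P_\alpha$ and $\P_\beta$ and satisfy joint restriction. If the hulls $B_1,\dots,B_n$ are contained in a common hull $Q$, then
\begin{equation}\label{eq:positivity}
\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,u\Big(\bigcup_{i\in I}B_i\Big)^\delta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset Q$ be a hull. The closure $Q'$ of $\Phi_B((Q\cap\H)\setminus B)$ is a hull, and $u(Q')=u(Q)/u(B)$. Joint restriction gives
\[
\P(K'\cap B=\emptyset,\ K\cap Q=\emptyset)=u(B)^\beta u(Q')^\alpha=u(B)^\delta u(Q)^\alpha .
\]
So, given $\{K\cap Q=\emptyset\}$, the set $K'$ avoids $B$ with probability $u(B)^\delta$. By inclusion--exclusion, the sum in \eqref{eq:positivity} is the conditional probability that $K'$ meets every $B_i$.
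\end{proof}

\begin{lemma}\label{lem:half}
The inequalities \eqref{eq:positivity} with $\delta>0$ imply $\delta\ge1/2$.
\end{lemma}

\begin{proof}
For $\theta<\pi/2$, let $B_1=\{e^{it}:0\le t\le\theta\}$ and let $B_2$ be its mirror image in the imaginary axis. We let $\theta\uparrow\pi/2$. The Brownian excursion must cross the unit circle and does not hit $i$, so $u(B_1\cup B_2)\to0$.

The map $z\mapsto(z-1)/(z+1)$ sends $0$ and $\infty$ to $-1$ and $1$, and it sends the quarter circle to the segment $[0,i]$. This segment is removed by $g(w)=\sqrt{w^2+1}$. Hence
\[
u(B_1)=u(B_2)\longrightarrow\frac{4\,g'(1)\,g'(-1)}{(g(1)-g(-1))^2}=\frac14 .
\]
In the limit, \eqref{eq:positivity} reads $1-2\cdot4^{-\delta}\ge0$.
\end{proof}

The remaining range is excluded by the sign of $\rho$, which is also what rules out the measures $\P_\delta$ for $\delta<5/8$ in \cite[Corollary 8.6]{LSW}.

\begin{lemma}\label{lem:fiveeighths}
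The inequalities \eqref{eq:positivity} cannot all hold when $1/2\le\delta<5/8$.
\end{lemma}

\begin{proof}
Suppose that they hold. Since $\alpha(-2/3)=1/3$ and $\alpha(0)=5/8$, there is $\rho\in(-2/3,0)$ with $\alpha(\rho)=\delta$. Let $\eta$ be an SLE$_{8/3}(\rho)$ with force point $0^-$. It is a simple curve that meets $\R$ only at $0$, and it avoids each $B\in\cQ_+$ with probability $u(B)^\delta$.

Fix $0<\eps<\eps'<1$. Write $A=A_\eps$ for the half-disk in \eqref{eq:MW}, and put $\eta^A=\Phi_A^{-1}(\eta)$. If $B\in\cQ_+$ is disjoint from $A$, then
\[
u(A\cup B)^\delta=u(A)^\delta\,u(\Phi_A(B))^\delta=u(A)^\delta\,\P(\eta^A\cap B=\emptyset).
\]
Let $\ell_1,\ell_2,\dots$ enumerate the simple polygonal paths with rational vertices that start on $\R_+$, otherwise stay in $\H\setminus A$, and end in the interior of $A_{\eps'}$. They belong to $\cQ_+$. The sets $A,\ell_1,\dots,\ell_n$ are contained in a common hull, since no component of their union meets both $\R_-$ and $\R_+$. We apply \eqref{eq:positivity} to these $n+1$ hulls and separate the terms that involve $A$. This gives
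\begin{equation}\label{eq:paths}
\P(\eta\text{ meets each of }\ell_1,\dots,\ell_n)\ge u(A)^\delta\,\P(\eta^A\text{ meets each of }\ell_1,\dots,\ell_n).
\end{equation}

If $\eta$ meets $A$, then $D_+(\eta)$ meets the interior of $A_{\eps'}$, and so some $\ell_i$ avoids $\eta$. If $\eta^A$ avoids $A_{\eps'}$, then it separates $A_{\eps'}$ from $\R_+$, and so it meets every $\ell_i$. Letting $n\to\infty$ in \eqref{eq:paths}, we obtain
\[
\P(\eta\cap A=\emptyset)\ge u(A)^\delta\,\P(\eta^A\cap A_{\eps'}=\emptyset).
\]
The curve $\eta^A$ is a closed set disjoint from $A$, so the last probability tends to $1$ as $\eps'\downarrow\eps$. Finally, $\Phi_A(z)=z+\eps^2/(z+1)-\eps^2$, so that $u(A)=1-\eps^2$. Hence
\[
\P(\eta\cap A_\eps\ne\emptyset)\le1-(1-\eps^2)^\delta\le\eps^2 .
\]
This contradicts \eqref{eq:MW}, where the exponent is smaller than $2$ because $\rho<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
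Lemmas \ref{lem:positivity}, \ref{lem:half} and \ref{lem:fiveeighths} show that $\delta\ge5/8$ is necessary. Conversely, suppose that $\delta\ge5/8$. Let $K$ and $K''$ be independent samples of $\P_\alpha$ and $\P_\delta$, and let $K'$ be the filling of their union. The set $K'$ avoids a hull $A$ if and only if both $K$ and $K''$ do, so it has the law $\P_\beta$. Given this event, $\Phi_A(K)$ and $\Phi_A(K'')$ are independent samples of $\P_\alpha$ and $\P_\delta$, and $\Phi_A(K')$ is the filling of their union. Hence $(K,K')$ satisfies joint restriction.
\end{proof}

\end{document}
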